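\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\V}{\ensuremath{\mathcal{VMLV}}}
\newcommand{\VB}{\ensuremath{\mathcal{VMBV}}}

\begin{document}
\title{On integration and differential equations along volatility modulated L\'evy--driven Volterra processes with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
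\maketitle

\begin{abstract}
We construct line integrals and solve differential equations along multidimensional volatility modulated L\'evy--driven Volterra (\V) processes whose kernel has a singularity of order $b\in(0,\frac12)$. The paths may be unbounded on every interval, so that rough path theory does not apply. Let $\beta$ be the Blumenthal--Getoor index of the noise. If $2b\beta<1$, then mollified and polygonal approximations converge to a common limit, both for $\int f(X)\,dX$ and for differential equations with skew-Hermitian noise coefficients. If $2b\beta>1$, then convergence fails. No moments are required, and the volatility, which may depend on the noise, only has to be H\"older continuous in mean. For $\alpha$--stable noise the threshold for the Hurst index is $H>1/(2\alpha)$, which extends the bound $H>1/4$ of Coutin and Qian. For Brownian noise we construct a full rough path when $H>1/4$ and $3H+\gamma>1$, where $\gamma$ is the H\"older exponent of the volatility. Both inequalities are sharp.
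\end{abstract}
{\bf Keywords:} Volatility modulated Volterra process, L\'evy semistationary process, stochastic integration, Wong--Zakai approximation, parallel transport, rough path

\section{Introduction}
\subsection{Motivation}
We consider $\R^d$--valued \V\ processes
\begin{equation}\label{X}
X(t)=\xi(t)+\int_0^t g(t,s)\sigma(s)\,dL(s).
\end{equation}
Here $L$ is a L\'evy process, $\sigma$ is a predictable matrix-valued volatility, $g$ is a scalar kernel and $\xi$ is a differentiable initial curve. We ask whether one can integrate along $X$, and solve differential equations driven by $X$, when $g$ is singular. The basic example is the gamma kernel
\begin{equation}\label{gamma}
g(t,s)=(t-s)^{-b}e^{-\lambda(t-s)},\qquad 0<b<\tfrac12,\quad\lambda\geq0.
\end{equation}
It is used in turbulence, see \cite{BNS}, where Kolmogorov's scaling corresponds to $b=1/6$.

Our starting point is the work of \cite{BBPV}. Building on \cite{AMN}, they defined an anticipative integral by Malliavin calculus, separately for Brownian and for square integrable pure jump noise. They asked for a theory that covers both kinds of noise at once, and also processes on the whole real line. A further difficulty is that for singular kernels the most natural integrands are out of reach. Already for $\int X\,dX$ their correction term contains $\int_s^t g(u,s)\,g(du,s)$, which diverges for \eqref{gamma}. The Malliavin approach was extended by \cite{BS} and \cite{DV}. An It\^o formula for c\`adl\`ag L\'evy--driven Volterra processes is due to \cite{BKO}, and \cite{DMR} defined pathwise integrals for integrands of complementary regularity.

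The strongest results concern Gaussian processes. \cite{CQ} lifted fractional Brownian motion to a rough path in the sense of \cite{Ly} when $H>1/4$, and showed that polygonal approximations diverge otherwise. See \cite{FV} for general Gaussian processes, and \cite{CFe} for the absence of local square integrable lifts when $H\leq1/4$. Rough paths with jumps are treated by \cite{CF}. These theories require finite variation of some order, and hence bounded paths. With the kernel \eqref{gamma}, however, every jump of $L$ sends $X$ to infinity. If $\sigma=I$ and the L\'evy measure is infinite, then $X$ is \emph{unbounded on every interval}, cf.\ \cite{Ro}.

We show that a calculus with the classical chain rule exists nevertheless, and we determine its range. Let $\beta$ denote the Blumenthal--Getoor index of $L$.
\begin{enumerate}
\item If $2b\beta<1$ and $\sigma$ satisfies a H\"older condition in mean, then $\int f(X)\circ dX$ and parallel transport along $X$ exist as limits of mollified and of polygonal approximations (Theorem~\ref{main}). For $b<1/4$ this covers every L\'evy process. Differential equations with skew-Hermitian noise coefficients can then be solved (Proposition~\ref{sde}). Some such restriction on the coefficients is necessary in the presence of jumps (Example~\ref{blow}).
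\item If $2b\beta>1$, then the L\'evy area diverges for every genuinely two-dimensional $L$ (Theorem~\ref{sharpb}).
\item For Brownian noise, $X$ has a canonical rough path lift if $H=\frac12-b>\frac14$ and $3H+\gamma>1$, where $\gamma$ is the mean square H\"older exponent of $\sigma$ (Theorem~\ref{rough}). The second inequality is also sharp (Theorem~\ref{sharpg}). Thus all bounded predictable volatilities are allowed if and only if $H$ exceeds Kolmogorov's exponent $1/3$.
\end{enumerate}
To our knowledge the first statement is new even for constant volatility.

We use several known ideas. We apply It\^o's formula to the curve obtained by stopping the noise, as in \cite{VZ}; see also \cite{CHPP}. Jumps are traversed along straight lines, as in \cite{Ma}. The variation of parallel transport is expressed through the curvature, which is classical, see e.g.\ \cite{Gr}. Conditioning at dyadic distances is familiar from stochastic sewing, see \cite{Le}. The new ingredients are a formula for the effect of one jump in which the derivative of its kernel does not appear, and a self-improving estimate for the compensator of these effects, which need not converge absolutely.

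Section~\ref{SPT} collects deterministic facts, and Section~\ref{SV} introduces the processes and their approximations. The integral is constructed in Section~\ref{SI}. Applications and the sharpness results are in Section~\ref{SA}, and Section~\ref{SC} concludes.

\subsection{Preliminaries}
We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\geq0},\mathbb{P})$ under the usual conditions. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $p'=p/(p-1)$. Matrices carry the Hilbert--Schmidt norm. Constants $C$ may change from line to line, but never depend on the approximation parameter $\e$.

Let $L$ be an $\R^m$--valued $(\F_t)$--L\'evy process with Gaussian covariance $cc^\top$ and L\'evy measure $\ell$. Its index is $\beta=2$ if $c\neq0$, and $\beta=\inf\{p>0:\int_{|z|\leq1}|z|^p\,\ell(dz)<\infty\}$ otherwise.

\begin{defi}
Let $p\in(1,2]$. We say that $L$ is \emph{of order $p$} if $p=2$, or if $c=0$ and $\int_{|z|\leq1}|z|^p\,\ell(dz)<\infty$.
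\end{defi}

Suppose that $L$ is of order $p$ and has bounded jumps. Then $L(t)-\mu t$ is a martingale, where $\mu=\E L(1)$. The Burkholder--Davis--Gundy inequality and the subadditivity of $x\mapsto x^{p/2}$ give, for predictable $Y$,
\begin{equation}\label{mom}
\E\Big|\int_0^1Y(s)\,dL(s)\Big|^p\leq C\,\E\int_0^1|Y(s)|^p\,ds .
\end{equation}
For a $C^2$ function $\varphi$ on $\R^m$, and with $c_j$ the columns of $c$, put
\[
\G\varphi=\frac12\sum_jD^2\varphi(0)(c_j,c_j)+\int\big(\varphi(z)-\varphi(0)-D\varphi(0)z\big)\,\ell(dz),\qquad \LL\varphi=D\varphi(0)\mu+\G\varphi .
\]
Thus $\LL$ is the generator of $L$ evaluated at the origin. Since $c=0$ unless $p=2$,
\begin{equation}\label{Gb}
|\varphi(z)|\leq K|z|^p\ \text{ for all }z\qquad\text{implies}\qquad|\LL\varphi|=|\G\varphi|\leq CK .
\end{equation}

\section{A brief background on parallel transport}\label{SPT}
Let $\mathfrak u(N)$ be the space of skew-Hermitian $N\times N$ matrices. For integrable $a:[u,T]\to\mathfrak u(N)$ let $\mathcal E(a)=\Gamma_T$, where $\dot\Gamma=\Gamma a$ and $\Gamma_u=I$. This matrix is unitary, and variation of constants gives
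\begin{equation}\label{duh}
|\mathcal E(a)-\mathcal E(\tilde a)|\leq\int|a-\tilde a|,\qquad\Big|\mathcal E(a)-I-\int a\Big|\leq\Big(\int|a|\Big)^2 .
\end{equation}

\begin{defi}\label{adm}
A map $f:\R^d\to\R^d$ is \emph{admissible} if it has bounded continuous derivatives of orders $1$, $2$ and $3$. An \emph{admissible connection} is a family of linear maps $A(x):\R^d\to\mathfrak u(N)$ of the form
\[
A(x)v=A^0(x)v+i\langle f(x),v\rangle I,
\]
with $A^0\in C_b^3$ and $f$ admissible. We put $\kappa=1$ if $A^0$ is constant, and $\kappa=\frac12$ otherwise.
\end{defi}

The \emph{parallel transport} along an absolutely continuous path $x$ is $\T_{u,T}(x)=\mathcal E(A(x)\dot x)$. It satisfies $\T_{u,T}=\T_{u,t}\T_{t,T}$. If $N=1$ and $A^0=0$, it equals $\exp(i\int\langle f(x),dx\rangle)$, so line integrals are a special case. Let $S(x,y)$ be the transport along the segment from $x$ to $x+y$. The \emph{curvature}
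\[
F(x)(y,v)=\partial_yA(x)v-\partial_vA(x)y+[A(x)y,A(x)v]
\]
belongs to $C_b^2$; here $\partial_y$ is the derivative with respect to $x$ in the direction $y$. We define
\begin{gather*}
\phi(x,y)=S(x,y)F(x+y)S(x,y)^{-1}-F(x),\\
\psi(x,y)v=\int_0^1\phi(x,\theta y)(y,v)\,d\theta,\qquad\chi(x,y)v=F(x)(y,v)+\psi(x,y)v .
\end{gather*}
The point of the next formula is that it does not contain $\dot h$.

\begin{lem}\label{stokes}
Let $x:[u,T]\to\R^d$ be absolutely continuous, let $h:[u,T]\to\R$ be Lipschitz with $h_u=0$, and put $V_t=\T_{t,T}(x)$. Then $\T_{u,T}(x+hy)=\T_{u,T}(x)\,\Xi(y)$ for $y\in\R^d$, where
\begin{equation}\label{Xi}
\Xi(y)=\mathcal E(a)\,S(x_T,h_Ty),\qquad a_t=V_t^{-1}\big(\chi(x_t,h_ty)\dot x_t\big)V_t .
\end{equation}
\end{lem}
\begin{proof}
For a point $x$ and real $\theta$, the matrix $S=S(x,\theta y)$ satisfies $\partial_\theta S=SA(x+\theta y)y$. Hence
\[
\partial_\theta\Big(S\big(A(x+\theta y)v\big)S^{-1}-(\partial_vS)S^{-1}\Big)=S\,F(x+\theta y)(y,v)\,S^{-1}.
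\]
By integration, the expression in the large brackets equals $A(x)v+\chi(x,\theta y)v$. Now differentiate $W_t=\T_{u,t}(x+hy)S(x_t,h_ty)^{-1}$. The two terms containing $\dot h$ cancel, and we get
\[
\dot W=W\big(A(x)\dot x+\chi(x,hy)\dot x\big),\qquad W_u=I.
\]
Since $\dot V=-(A(x)\dot x)V$, the function $\Gamma_t=V_u^{-1}W_tV_t$ solves $\dot\Gamma=\Gamma a$. Take $t=T$.
\end{proof}

\begin{lem}\label{psi}
We have
\begin{equation}\label{psi1}
|\psi(x,y)|\leq C(|y|\wedge|y|^2),\qquad|\psi(x,y)-\psi(x',y)|\leq C|y|^2|x-x'| .
\end{equation}
If $p\in(1,2]$, $|y|,|y'|\leq R$ and $|y-y'|\leq\delta R$, then
\begin{equation}\label{psi2}
|\psi(x,y)-\psi(x',y')|\leq CR^p\big(|x-x'|^{p-1}+\delta^{\kappa(p-1)}\big).
\end{equation}
\end{lem}
\begin{proof}
Scalar factors cancel in a conjugation, so in $\phi$ we may replace $S$ by the transport $S^0$ of $A^0$. By \eqref{duh}, $|S^0(x,y)-I|\leq C|y|$, and $S^0(\cdot,y)$ has Lipschitz constant at most $C|y|$. The same two bounds hold for $F(\cdot+y)-F$, and therefore for $\phi(\cdot,y)$. As $\phi$ is bounded, \eqref{psi1} follows. It shows that changing $x$ costs at most $CR(1\wedge R|x-x'|)\leq CR^p|x-x'|^{p-1}$.

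For the change in $y$ we may assume $\delta\leq2$. By \eqref{duh}, $|S^0(x,\theta y)-S^0(x,\theta y')|\leq C\delta(R\vee R^{1/\kappa})$ for $\theta\in[0,1]$. Thus
\[
|\psi(x,y)-\psi(x,y')|\leq C\delta R(1\wedge R)+CR\big(1\wedge\delta(R\vee R^{1/\kappa})\big).
\]
Use $1\wedge r\leq r^{p-1}$ if $R\leq1$, and $1\wedge r\leq r^{\kappa(p-1)}$ if $R>1$.
\end{proof}

\section{Volterra processes with singular kernels}\label{SV}
We make the following assumptions on \eqref{X}. The bounds are required on every bounded time interval.
\begin{description}
\item[Assumption A] The kernel $g$ is measurable, vanishes for $t\leq s$, and is $C^1$ in $t>s$. For some $b\in(0,\frac12)$,
\[
|g(t,s)|+(t-s)|\partial_tg(t,s)|\leq C(t-s)^{-b}.
\]
The process $\xi$ is $\F_0$--measurable and has $C^1$ paths.
\item[Assumption B] The process $L$ is of order $p\in(1,2]$. The $d\times m$ matrix process $\sigma$ is predictable and its paths are locally bounded. For some $\gamma\geq0$,
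\[
\big\|\,|\sigma(t)-\sigma(s)|\wedge1\big\|_p\leq C|t-s|^\gamma .
\]
\end{description}
For $\gamma=0$ the last condition is void. Throughout, we put
\[
H=\frac1p-b,\qquad\text{so that}\qquad 2pb<1\iff H>b\iff H>\frac1{2p}.
\]

\emph{Localization.} Remove the jumps of $L$ larger than $R$, project $\sigma$ onto the ball of radius $R$, and replace $\xi$ by $0$ if its $C^1$ norm exceeds $R$. On a given bounded interval this preserves the assumptions, and it leaves $X$ unchanged on an event whose probability tends to one as $R\to\infty$. When proving convergence in probability we may therefore assume that
\begin{equation}\label{loc}
\xi,\ \dot\xi,\ \sigma\text{ and the jumps of $L$ are bounded, and time runs in }[0,1].
\end{equation}
Under \eqref{loc}, inequality \eqref{mom} gives $\|X(t)-X(s)\|_p\leq C|t-s|^H$. So in general $X$ is continuous in probability, and it has a measurable version with locally integrable paths.

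\subsection{Examples}
\begin{ex}\label{exvol}
Suppose that $\sigma$ is a nonnegative scalar and $\sigma^2$ is a (left-continuous) stationary Ornstein--Uhlenbeck process driven by an integrable subordinator, as in \cite{BBPV}. Then $\gamma=\frac12$ for every $p$, because $|\sigma(t)-\sigma(s)|^2\leq|\sigma^2(t)-\sigma^2(s)|$. If $X$ solves a stochastic Volterra equation, with $\sigma$ a bounded Lipschitz function of $X$, then $\gamma=H$.
\end{ex}
\begin{ex}\label{lss}
Consider the L\'evy semistationary process $\int_{-\infty}^tg(t,s)\sigma(s)\,dL(s)$ with kernel \eqref{gamma} and $\lambda>0$. Let $L$ be square integrable and $\sup_s\|\sigma(s)\|_2<\infty$. The integral over $(-\infty,-1]$ is $\F_{-1}$--measurable and smooth in $t>-1$. After changing it on $[-1,-\frac12]$ we may use it as $\xi$, with $-1$ as the origin of time. Hence our results apply to processes on the real line.
\end{ex}

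\subsection{Approximations}
Put $X(t)=\xi(t)=\xi(0)$ for $t<0$. For $0<\e\leq1$ we consider two kinds of \emph{scheme}.
\begin{description}
\item[(M)] $X^\e(t)=\int X(t-\e r)\varrho(r)\,dr$, where $\varrho$ is a smooth probability density on $\R$ supported in $[0,1]$.
\item[(P)] $X^\e$ is the polygon with vertices $X^\e(k\e)=X((k-1)\e)$, $k\geq0$.
\end{description}
The delay in (P) makes $X^\e$ adapted; it is removed in Proposition~\ref{prop}. Let $\xi^\e$ and $g_\e(\cdot,s)$ be obtained by applying the same operation to $\xi$ and $g(\cdot,s)$. By linearity and the stochastic Fubini theorem, $X^\e$ is given by \eqref{X} with $\xi^\e$ and $g_\e$. The function $g_\e(\cdot,s)$ is Lipschitz and vanishes on $[0,s]$. For $t>s$,
\begin{equation}\label{ge}
|g_\e(t,s)|+(t-s+\e)|\partial_tg_\e(t,s)|\leq Cw_\e(s)(t-s+\e)^{-b},
\end{equation}
where $w_\e=1$ for (M) and $w_\e(s)=(\lfloor s/\e\rfloor+1-s/\e)^{-b}$ for (P). Indeed, for $t-s\leq4\e$ this follows from the bound on $g$ alone. For $t-s>4\e$, the values $g_\e$ and $\partial_tg_\e$ are averages of $g$ and $\partial_tg$ over $[t-2\e,t]$, and the factor $w_\e$ is not needed. This also shows that $g_\e\to g$ and $\partial_tg_\e\to\partial_tg$ pointwise for $t>s$.

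From now until the end of Section~\ref{SI} we assume $2pb<1$. The functions $w_\e^{2p}\geq1$ are then rescalings of one periodic, locally integrable function. Hence they are uniformly integrable on $[0,1]$, and
\begin{equation}\label{w}
\int_Jw_\e^{2p}\leq C|J|\ \text{ for intervals with }|J|\geq\e,\qquad\int_u^v\frac{w_\e(s)^p\,ds}{(v-s+\e)^{pb}}\leq C(v-u)^{pH}.
\end{equation}
For the second bound note that $pH=1-pb$. Integrate $\e^{-pb}w_\e^p$ directly if $v-u\leq\e$, and use the Cauchy--Schwarz inequality otherwise.

\subsection{Stopping the noise}
Assume \eqref{loc}. Stopping the noise at time $u$ produces the curve
\[
P^\e_u(t)=\xi^\e(t)+\int_0^ug_\e(t,s)\sigma(s)\,dL(s),\qquad t\in[0,1].
\]
It agrees with $X^\e$ on $[0,u]$. As a function of $u$ it is a semimartingale with values in the Hilbert space $\mathbb H=W^{1,2}([0,1];\R^d)$. A dot denotes the derivative in $t$. Let $\mathbb B_{u,T}$ be the Banach space of absolutely continuous paths on $[u,T]$ with norm
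\[
|x_T|+\int_u^T(t-u)^{-b}|\dot x_t|\,dt .
\]
Fix $\zeta\in[0,1-H)$. For a bounded random variable $\Phi$ we put
\[
[\Phi]_u=\sup_{\rho>0}\rho^{-\zeta}\big\|\Phi-\E(\Phi\mid\F_{(u-\rho)^+})\big\|_{p'} .
\]
To bound $[\Phi]_u$ up to a factor $2$, one may replace the conditional expectation by any $\F_{(u-\rho)^+}$--measurable variable. In particular,
\begin{equation}\label{leib}
[\Phi_1\Phi_2]_u\leq C\big(\|\Phi_1\|_\infty[\Phi_2]_u+\|\Phi_2\|_\infty[\Phi_1]_u\big).
\end{equation}

\begin{lem}\label{curve}
For $u<t$ we have
\begin{equation}\label{P}
\|P_u^\e(t)\|_p\leq C,\qquad\|X^\e(t)-P^\e_u(t)\|_p\leq C(t-u)^H,\qquad\|\dot P^\e_u(t)\|_p\leq C(t-u)^{H-1}.
\end{equation}
For every bounded $\mathbb C^d$--valued $\Phi$,
\begin{equation}\label{cov}
\big|\E\langle\Phi,\dot P^\e_u(t)\rangle\big|\leq C\|\Phi\|_\infty(t-u)^{-b}+C[\Phi]_u(t-u)^{H+\zeta-1}.
\end{equation}
As $\e\to0$, $\dot P_u^\e(t)$ converges in $L^p$, and $P_u^\e$ converges in $L^p(\Omega;\mathbb B_{u,T})$ for $T>u$. The limits do not depend on the scheme.
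\end{lem}
\begin{proof}
The first two bounds follow from \eqref{mom}, \eqref{ge} and \eqref{w}. Let $r=t-u+\e$ and
\[
I_j=\{s\in[0,u]:2^jr\leq t-s+\e<2^{j+1}r\}\subset[u-2^{j+1}r,u],\qquad j\geq0.
\]
By \eqref{ge} and \eqref{w}, the contribution of $\xi^\e$ and of the drift $\mu$ to $\dot P^\e_u(t)$ is at most $Cr^{-b}$. The rest is $\sum_jM_j$, where $M_j$ is the integral over $I_j$ against the martingale part of $L$. We have $\|M_j\|_p\leq C(2^jr)^{H-1}$, which gives the third bound. Moreover, $M_j$ is centred given $\F_{(u-2^{j+1}r)^+}$. Hence $|\E\langle\Phi,M_j\rangle|\leq C[\Phi]_u(2^jr)^{H+\zeta-1}$, and summation gives \eqref{cov}.

For fixed $t>u$, the functions $g_\e(t,\cdot)$ and $\partial_tg_\e(t,\cdot)$ converge boundedly on $[0,u]$. So $P_u^\e(t)$ and $\dot P^\e_u(t)$ converge in $L^p$. Since $H>b$, the function $(t-u)^{H-1-b}$ is integrable. Convergence in $L^p(\Omega;\mathbb B_{u,T})$ now follows from Minkowski's inequality and dominated convergence.
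\end{proof}

\section{Stochastic integration}\label{SI}
\subsection{The integral and the main theorem}
We first explain \emph{heuristically} where the conditions come from. If the noise is stopped at time $s$, the path continues smoothly, with speed of order $r^{H-1}$ at time $s+r$. A jump $y$ at time $s$ adds $g(\cdot,s)y$ to this path. This is an excursion to infinity that returns along the direction in which it left. By Stokes' theorem it changes a line integral by a boundary term and by a flux through a thin surface. The area of this surface is of order $|y|\int_0^1r^{-b}r^{H-1}\,dr$, which is finite when $H>b$.

The small jumps must be compensated. The compensator is of order $\int_0^1r^{-pb}r^{H-1}\,dr$, which diverges if $H\leq pb$. However, the velocity at time $s+r$ is mostly produced by the noise within a distance of order $r$ before $s$. It is therefore only weakly correlated with quantities that vary little on that scale. This is where the regularity of $\sigma$ enters.

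\begin{defi}
Suppose that $\int_0^T\langle f(X^\e),dX^\e\rangle$ converges in probability as $\e\to0$, with the same limit for all schemes. The limit is denoted by $\int_0^Tf(X)\circ dX$. The parallel transport $U(T)$ along $X$ is defined in the same way as the limit of $U^\e(T)=\T_{0,T}(X^\e)$.
\end{defi}

\begin{theorem}\label{main}
Let Assumptions A and B hold, let $A$ be an admissible connection, and suppose that
\begin{equation}\label{cond}
2pb<1\qquad\text{and}\qquad H+\kappa(p-1)\gamma>pb .
\end{equation}
Then $U(T)$ exists for every $T>0$. If \eqref{cond} holds with $\kappa=1$, then $\int_0^Tf(X)\circ dX$ exists for every admissible $f$ and every $T>0$.
\end{theorem}

\begin{rem}
If $2b\beta<1$, then $L$ is of some order $p$ with $2pb<1$. The second inequality in \eqref{cond} is then automatic when $\kappa\gamma\geq b$. This is the case for constant $\sigma$ and, if $\kappa=1$, for the volatilities of Example~\ref{exvol}. Every L\'evy process is of order $2$. For $p=2$ and $\kappa=1$, condition \eqref{cond} reads $H>\frac14$ and $3H+\gamma>1$.
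\end{rem}

\subsection{The effect of one jump}
In Lemma~\ref{stokes} let $0\leq u<T\leq1$, $x\in\mathbb B_{u,T}$ and $|h_t|\leq w(t-u)^{-b}$. Put
\[
\Lambda=1+w\int_u^T(t-u)^{-b}|\dot x_t|\,dt+(1+|x_T|)|h_T| .
\]
With $\alpha_t=V_t^{-1}F(x_t)(h_ty,\dot x_t)V_t$ and $\alpha_*=h_TA(x_T)y$, let $\Xi'y=\int_u^T\alpha_t\,dt+\alpha_*$. Define $\mathcal R$ by
\begin{equation}\label{exp}
\Xi(y)=I+\Xi'y+V_u^{-1}\Big(\int_u^T\psi(x_u,h_ty)\dot x_t\,dt\Big)V_u+\mathcal R(y).
\end{equation}
All terms are $C^2$ in $y$, because $h$ is bounded.

\begin{lem}\label{jump}
(1) With a constant depending only on $A$,
\[
|\Xi(y)-I|\leq C(1\wedge\Lambda|y|),\qquad|\Xi'|\leq C\Lambda,\qquad|\mathcal R(y)|\leq C(\Lambda|y|\wedge\Lambda^2|y|^2).
\]
(2) Let $(x^n,h^n)$ be as above, with the same $w$. If $x^n$ converges in $\mathbb B_{u,T}$ and $h^n$ converges pointwise on $(u,T]$, then the corresponding $\Xi(y)$, $\Xi'$, $\mathcal R(y)$ and $D^2\mathcal R(0)$ converge.
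\end{lem}
\begin{proof}
(1) The quantities $\int|a|$ and $|\Xi'y|$, and the integral in \eqref{exp}, are bounded by $C\Lambda|y|$. Since $\Xi$ is unitary, this settles the case $\Lambda|y|\geq1$. If $\Lambda|y|\leq1$, then \eqref{duh}, applied to both factors in \eqref{Xi}, gives
\[
\Xi(y)=I+\int a+\alpha_*+O(\Lambda^2|y|^2).
\]
Up to this error, $\mathcal R(y)$ is therefore the integral of
\begin{equation}\label{freeze}
V_t^{-1}\big(\psi(x_t,h_ty)\dot x_t\big)V_t-V_u^{-1}\big(\psi(x_u,h_ty)\dot x_t\big)V_u .
\end{equation}
The conjugations involve only the bounded connection $A^0$. By \eqref{psi1}, the norm of \eqref{freeze} is at most $C|y|^2h_t^2|\dot x_t|\int_u^t|\dot x|$. Since $(t-u)^{-b}$ decreases, $|h_t|\int_u^t|\dot x|\leq\Lambda$. So \eqref{freeze} is bounded by $C\Lambda|y|^2|h_t||\dot x_t|$, whose integral is at most $C\Lambda^2|y|^2$.

(2) Let $\eta_t$ be the expression \eqref{freeze} with $\psi(x,y)$ replaced by $\lim_{\theta\to0}\theta^{-2}\psi(x,\theta y)$. It obeys the same bound. Expanding \eqref{Xi} to second order gives
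\[
\tfrac12D^2\mathcal R(0)(y,y)=\iint_{t<t'}\alpha_t\alpha_{t'}\,dt\,dt'+\Big(\int\alpha\Big)\alpha_*+\tfrac12\big(\alpha_*^2+h_T^2\,\partial_yA(x_T)y\big)+\int\eta .
\]
Now $x^n$ and $V^n$ converge uniformly. Each of $a^n$, $\alpha^n$, $\eta^n$ and the integrand in \eqref{exp} has the form $m^n_t(t-u)^{-b}\dot x^n_t$, where the linear maps $m^n_t$ are uniformly bounded and converge pointwise. These functions therefore converge in $L^1(u,T)$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Assume \eqref{loc} and choose $\zeta=(p-1)\min(H,\kappa\gamma)$. Then $H+\zeta\leq pH<1$, and by \eqref{cond}
\[
\delta:=\min\big(H+\zeta-pb,\ 1-(p+1)b\big)>0 .
\]

\emph{Step 1: It\^o's formula.} Fix a scheme and $\e$, and write $P_u=P_u^\e$. For $u\leq T\leq1$ define the $\F_u$--measurable unitary matrix
\[
Z_u=Z_u^T=\T_{0,T}(P_u).
\]
Then $Z^T_T=U^\e(T)$ and $Z_0^T=\T_{0,T}(\xi^\e)$.

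For $s<T$, apply Lemmas~\ref{stokes} and~\ref{jump} on $[s,T]$ with $x=P_s$, $h=g_\e(\cdot,s)$, $w=Cw_\e(s)$ and $y=\sigma(s)z$. Denote the resulting objects by $\Xi_s(z)$, $\Xi_s'z$, $\mathcal R_s(z)$ and $\Lambda_s$. The matrix $V_u$ in \eqref{exp} becomes
\[
V_s=\T_{s,T}(P_s)=(Z_s^s)^*Z_s^T .
\]
By \eqref{ge}, \eqref{P} and $H>b$,
\begin{equation}\label{Lam}
\E\Lambda_s^p\leq C\omega(s),\qquad\omega(s):=w_\e(s)^p(T-s+\e)^{-pb}.
\end{equation}
Note that $w_\e^p\leq C\omega$. By \eqref{w}, $\int_u^v\omega\leq C(v-u)^{pH}$ for $u<v\leq T$.

For a $d\times m$ matrix $\varsigma$ put $\Psi(x,\varsigma)=\G(z\mapsto\psi(x,\varsigma z))$. By \eqref{Gb} and Lemma~\ref{psi}, $\Psi$ is continuous. For $h\in\R$ and $\varsigma,\varsigma'$ in a bounded set they also give
\begin{equation}\label{Psi}
\begin{gathered}
|\Psi(x,h\varsigma)|\leq C|h|^p,\\
|\Psi(x,h\varsigma)-\Psi(x',h\varsigma')|\leq C|h|^p\big(|x-x'|^{p-1}+|\varsigma-\varsigma'|^{\kappa(p-1)}\big).
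\end{gathered}
\end{equation}
Applying $\LL$ to \eqref{exp} yields
\begin{equation}\label{split}
\LL\Xi_s=\Theta_s+\int_s^TJ_s(t)\,dt,\qquad J_s(t)=V_s^*\Big(\Psi\big(X^\e(s),g_\e(t,s)\sigma(s)\big)\dot P_s(t)\Big)V_s,
\end{equation}
where $\Theta_s=\Xi_s'\mu+\G\mathcal R_s$. By Lemma~\ref{jump} and \eqref{Gb}, $|\Theta_s|\leq C\Lambda_s^p$. By \eqref{ge}, \eqref{P} and \eqref{Psi}, we also have the crude bound
\begin{equation}\label{crude}
\E|\Theta_s|+\int_s^T\E|J_s(t)|\,dt\leq C\e^{-pb}\omega(s).
\end{equation}

The map $\T_{0,T}$ is bounded and $C^3$ on $\mathbb H$, with derivatives bounded on bounded sets. Moreover,
\[
\T_{0,T}\big(P_s+g_\e(\cdot,s)\sigma(s)z\big)=Z_s\,\Xi_s(z).
\]
We apply It\^o's formula in $\mathbb H$; see \citet[Section 27]{Me}, or use finite-dimensional projections and pass to the limit. It shows that $Z_v-\int_0^vZ_s\,\LL\Xi_s\,ds$ is a local martingale. By \eqref{crude} it is a martingale. Unitarity gives $|Z_v-Z_u|^2=-2\Real\tr(Z_u^*(Z_v-Z_u))$, so
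\begin{equation}\label{incr}
\E|Z_v-Z_u|^2=-2\Real\int_u^v\E\tr\big(Z_u^*Z_s\,\LL\Xi_s\big)\,ds .
\end{equation}
By \eqref{crude} and \eqref{incr}, the quantity
\[
\M_\e=\sup_{0\leq u<v\leq T\leq1}\frac{\E|Z^T_v-Z^T_u|^2}{(v-u)^{pH}}
\]
is finite.

\emph{Step 2: a bound uniform in $\e$.} Let $u\leq s$ and $u\leq T'\leq1$. The variable $Z^{T'}_{u\wedge(s-\rho)^+}$ is $\F_{(s-\rho)^+}$--measurable. Since $Z$ is bounded and $p'\geq2$, its distance from $Z_u^{T'}$ in $L^{p'}$ is at most $C(\M_\e(\rho\wedge1)^{pH})^{1/p'}$. As $pH/p'=(p-1)H\geq\zeta$, we obtain
\begin{equation}\label{Zs}
[Z_u^{T'}]_s\leq C\M_\e^{1/p'}.
\end{equation}
By \eqref{leib} the same bound holds for $[V_s]_s$.

Next let $h=g_\e(t,s)$ and $s'=(s-\rho)^+$. Compare $\Psi(X^\e(s),h\sigma(s))$ with the $\F_{s'}$--measurable variable $\Psi(P_{s'}(s),h\sigma(s'))$. Since $(p-1)p'=p$, \eqref{Psi} bounds their distance in $L^{p'}$ by
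\[
C|h|^p\Big(\|X^\e(s)-P_{s'}(s)\|_p^{p-1}+\|\sigma(s)-\sigma(s')\|_p^{\kappa(p-1)}\Big)\leq C|h|^p\rho^\zeta .
\]
Let $Q$ be any random unitary matrix. By these bounds and \eqref{leib}, $\tr(QJ_s(t))=\langle\Phi,\dot P_s(t)\rangle$ with
\[
\|\Phi\|_\infty+[\Phi]_s\leq C|g_\e(t,s)|^p\big(1+\M_\e^{1/p'}+[Q]_s\big).
\]
Now \eqref{cov} and \eqref{ge} give the central estimate
\begin{equation}\label{key}
\big|\E\tr(QJ_s(t))\big|\leq Cw_\e(s)^p\big(1+\M_\e^{1/p'}+[Q]_s\big)(t-s)^{\delta-1}.
\end{equation}
Take $Q=Z_u^*Z_s$ and use \eqref{Zs}. Inserting \eqref{Lam}, \eqref{split} and \eqref{key} in \eqref{incr}, we find
\[
\M_\e\leq C\big(1+\M_\e^{1/p'}\big).
\]
Since $\M_\e$ is finite, it follows that $\M_\e\leq C$.

\emph{Step 3: convergence.} Take two schemes and two sequences $\e_n,\tilde\e_n\to0$. A tilde marks objects belonging to the second, and we suppress $n$ where possible. By unitarity,
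\[
\Xi_s\tilde\Xi_s^*=I+(\Xi_s-\tilde\Xi_s)+\Pi_s,\qquad\Pi_s=(\Xi_s-\tilde\Xi_s)(\tilde\Xi_s^*-I).
\]
By Lemma~\ref{jump} and \eqref{Gb}, $|\LL\Pi_s|\leq C(\Lambda_s^p+\tilde\Lambda_s^p)$. Apply It\^o's formula in $\mathbb H\times\mathbb H$ to $Z\tilde Z^*$, as in Step 1. Since $|Z-\tilde Z|^2=2N-2\Real\tr(Z\tilde Z^*)$, we get
\begin{equation}\label{cauchy}
\E|Z_T-\tilde Z_T|^2=\E|Z_0-\tilde Z_0|^2-2\Real\int_0^Te_n(s)\,ds,
\end{equation}
where, with $Q_s=\tilde Z_s^*Z_s$,
\[
e_n(s)=\E\tr\big(Q_s(\Theta_s-\tilde\Theta_s+\LL\Pi_s)\big)+\int_s^T\E\tr\big(Q_s(J_s(t)-\tilde J_s(t))\big)\,dt .
\]
The first term on the right of \eqref{cauchy} tends to zero by \eqref{duh}. Step 2 gives $[Q_s]_s\leq C$. With $\bar w_n=w_{\e_n}\vee w_{\tilde\e_n}$, the bounds \eqref{Lam} and \eqref{key} therefore yield
\begin{equation}\label{en}
|e_n(s)|\leq C\bar w_n(s)^p(T-s)^{-pb}.
\end{equation}

Fix $s<T$ and $R>0$. We claim that $e_n(s)\to0$ along those $n$ for which $\bar w_n(s)\leq R$. By Lemma~\ref{curve}, $P_s$ and $\tilde P_s$ have a common limit in $L^p(\Omega;\mathbb B_{s,T})$. Hence the variables $\Lambda_s^p+\tilde\Lambda_s^p$ are uniformly integrable. Every subsequence has a further subsequence along which the two curves converge almost surely. Apply Lemma~\ref{jump}(2) to the interlaced sequence, and use dominated convergence in the integrals against $\ell$. Since $D^2\Pi_s(0)(z,z)=2(\Xi'_sz-\tilde\Xi'_sz)(\tilde\Xi'_sz)^*$, this gives $\Theta_s-\tilde\Theta_s\to0$ and $\LL\Pi_s\to0$ almost surely, and hence in $L^1$.

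For fixed $t>s$, the factors $V_s$ and $\Psi(\cdots)$ in $J_s(t)$ are bounded and converge in probability, and $\dot P_s(t)$ converges in $L^p$. The limits are the same for both schemes. So $J_s(t)-\tilde J_s(t)\to0$ in $L^1$. Estimate \eqref{key} permits dominated convergence in $t$, and the claim follows.

By the claim and \eqref{en}, the integral of $|e_n|$ over $\{\bar w_n\leq R\}$ tends to zero. By the Cauchy--Schwarz inequality and $2pb<1$, the integral over the complement is at most $C(\int_{\{\bar w_n>R\}}\bar w_n^{2p})^{1/2}$. This tends to zero as $R\to\infty$, uniformly in $n$. Thus \eqref{cauchy} tends to zero, which proves that $U(T)$ exists.

\emph{Step 4: line integrals.} Let $\Delta_n$ be the difference of the integrals of $f$ along the two sequences. Take $N=1$ and $A=i\theta f$, so that $\kappa=1$. Step 3 shows that $e^{i\theta\Delta_n}\to1$ in probability for every $\theta\in\R$. By L\'evy's continuity theorem, $\Delta_n\to0$ in probability. \qed

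\section{Some properties and applications}\label{SA}
\subsection{Fundamental properties}
The integral is linear in $f$. It is a function of the path of $X$ up to time $T$, so it is adapted and does not depend on the representation \eqref{X}. Integrands $f(t,X(t))$ are included by taking $t$ as a coordinate of $\xi$.

\begin{proposition}\label{prop}
Let Assumptions A and B and condition \eqref{cond} with $\kappa=1$ hold.

(1) For $\varphi\in C^1(\R^d)$ we have $\varphi(X(T))=\varphi(X(0))+\int_0^T\nabla\varphi(X)\circ dX$.

(2) Put $t_k=kT/n$ and $\Delta_k=X(t_{k+1})-X(t_k)$. For admissible $f$ and constant $A$, in probability,
\[
\sum_{k<n}\int_0^1\langle f(X(t_k)+\theta\Delta_k),\Delta_k\rangle\,d\theta\to\int_0^Tf(X)\circ dX,\qquad e^{A\Delta_0}\cdots e^{A\Delta_{n-1}}\to U(T).
\]
\end{proposition}
\begin{proof}
Part (1) holds for $X^\e$, and $X^\e(T)\to X(T)$ in probability. For (2) use (P) with $\e=T/n$. This omits only the last chord, whose contribution vanishes because $X$ is continuous in probability.
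\end{proof}

\subsection{Differential equations}
Let $Y$ be a row vector in $\mathbb C^N$ and let $v$ be a Lipschitz vector field. Consider
\begin{equation}\label{SDE}
dY=v(Y)\,dt+YA(X)\circ dX,\qquad Y(0)=y_0 .
\end{equation}
The noise term conserves $|Y|^2$, and its coefficients need not commute.

\begin{proposition}\label{sde}
Under the assumptions of Theorem~\ref{main}, let $Y^\e$ solve \eqref{SDE} with $X^\e$ in place of $X$. Then $Y^\e(t)\to y(t)U(t)$ in probability for each $t$, where $\dot y=v(yU)U^*$ and $y(0)=y_0$.
\end{proposition}
\begin{proof}
We have $Y^\e=y^\e U^\e$, where $\dot y^\e=v(y^\e U^\e)(U^\e)^*$. Gronwall's lemma bounds $y^\e$ uniformly, and then gives $\sup_{s\leq t}|y^\e(s)-y(s)|\leq C\int_0^t|U^\e-U|\,ds$. The right side tends to zero in $L^1$ by Theorem~\ref{main} and bounded convergence.
\end{proof}

\subsection{The \VB\ case}
For volatility modulated Brownian Volterra (\VB) processes no restriction on the form of the equation is needed. The volatility may still have jumps.

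\begin{theorem}\label{rough}
Let Assumptions A and B hold with $L$ a standard Brownian motion and $p=2$. Suppose that $H>\frac14$ and $3H+\gamma>1$. Let $\mathbf X^\e$ consist of the iterated integrals of $X^\e$ up to order three, for a scheme (M). For every $q>1/H$, $\mathbf X^\e$ converges in probability in $q$--variation on bounded intervals to a geometric rough path, which does not depend on $\varrho$. Consequently, for all vector fields $v_1,\dots,v_d\in C_b^4$, the solutions of $dY^\e=\sum_jv_j(Y^\e)\,dX_j^\e$, $Y^\e(0)=y_0$, converge locally uniformly in probability.
\end{theorem}
\begin{proof}
Assume \eqref{loc}. By the Burkholder--Davis--Gundy inequality, \eqref{P} and the bound on the increments of $X$ hold in every $L^k$, $k<\infty$. In particular $X$ has a continuous version, and $\sup|X^\e|\leq\sup|X|$. By truncation, the convergence in Theorem~\ref{main} extends to polynomial $f$.

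Fix $s<t$ and put $\Delta=t-s$. For a path $x$ write $\bar x=x-x_s$. Integration by parts gives
\[
\mathbf X^{\e,ijk}_{s,t}=\mathbf X^{\e,ij}_{s,t}\,\bar X^\e_k(t)-\int_s^t\bar X_i^\e\bar X_k^\e\,dX_j^\e .
\]
So $\mathbf X^\e_{s,t}$ converges in probability, with a limit independent of $\varrho$. Let $\mathcal I(x)=\int_s^t\langle f(\bar x),dx\rangle$, where $f$ is a homogeneous polynomial of degree $n-1$ and $n\in\{1,2,3\}$. We will show that
\begin{equation}\label{rp}
\|\mathcal I(X^\e)\|_{4/n}\leq C\Delta^{nH}.
\end{equation}
Then the homogeneous norm of $\mathbf X^\e_{s,t}$ has fourth moment at most $C\Delta^{4H}$. Let $\frac14<\alpha<H$. By the Besov embeddings in \citet[Appendix A]{FV}, the $1/\alpha$--variation and the $(\alpha-\frac14)$--H\"older norm of $\mathbf X^\e$ are bounded in $L^4$. This gives uniform convergence in probability, and by interpolation convergence in $q$--variation for $q>1/\alpha$. The last assertion of the theorem is the continuity of the It\^o--Lyons map, with $q<4$; see \citet[Chapters 8 and 10]{FV}.

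To prove \eqref{rp}, apply It\^o's formula to $\mathcal I(P^\e_u)$ for $u\in[s,t]$. The initial value is at most $C(\int_s^t|\dot P^\e_s|)^n$, which is $O(\Delta^{nH})$ in every $L^k$. Put $h=g_\e(\cdot,u)$ and $F(y,v)=\langle\partial_yf,v\rangle-\langle\partial_vf,y\rangle$. Integration by parts gives
\[
\partial_\theta\,\mathcal I(x+\theta hy)=\int_u^tF(\bar x_r+\theta h_ry)(y,\dot x_r)h_r\,dr+h_t\langle f(\bar x_t+\theta h_ty),y\rangle .
\]
For $x=P^\e_u$ and $r\in[u,t]$ we have $\|\bar x_r\|_k\leq C\Delta^H$ by \eqref{P}. Since $H>b$, the first derivative at $\theta=0$ is $O(\Delta^{(n-1)H}(t-u)^{-b})$ in every $L^k$. So the martingale term is $O(\Delta^{nH})$. The second derivative at $\theta=0$ is
\[
h_t^2\langle\partial_yf(\bar x_t),y\rangle+\int_u^t\partial_yF(y,\dot x_r)h_r^2\,dr .
\]
The first summand contributes $O(\Delta^{(n-2)H}\Delta^{1-2b})=O(\Delta^{nH})$. The second occurs only for $n=3$, and then $\partial_yF$ is constant. In it, $\xi^\e$ contributes $O(\Delta^{2-2b})=O(\Delta^{3H})$. What remains is a linear combination of terms
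\begin{equation}\label{K}
\int_s^tQ(u)\int_0^uK_\e(u,v)\,dM(v)\,du,\qquad K_\e(u,v)=\int_u^tg_\e(r,u)^2\,\partial_rg_\e(r,v)\,dr,
\end{equation}
where $Q$ is an entry of $\sigma\sigma^\top$ and $M$ is a coordinate of $\int\sigma\,dL$. For $v<u$,
\[
|K_\e(u,v)|\leq C\min\big((u-v)^{-3b},\ \Delta^{1-2b}(u-v)^{-1-b}\big).
\]
By the second bound, the region $u-v>\Delta$ contributes $O(\Delta^{3/2-3b})=O(\Delta^{3H})$ in $L^2$.

Consider the region $\rho/2<u-v\leq\rho$, where $\rho=2^{-j}\Delta$ and $j\geq0$. There the inner integral is $O(\rho^{3H-1})$ in $L^4$. Replacing $Q(u)$ by $Q((u-\rho)^+)$ therefore costs $O(\Delta\rho^{3H+\gamma-1})$ in $L^{4/3}$. The new coefficient is $\F_v$--measurable, so we may integrate in $u$ first. The result is a stochastic integral over an interval of length at most $2\Delta$, with integrand bounded by $C\rho^{1-3b}$. Its $L^2$ norm is $O(\Delta^{1/2}\rho^{1-3b})$. Since $3H+\gamma>1$ and $3b<1$, both bounds can be summed over $j$, and \eqref{rp} follows.
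\end{proof}

\subsection{Sharpness}
In this subsection $\xi=0$, $T=1$, the kernel is \eqref{gamma}, and we use a scheme (M). We write $g$ and $g_\e\geq0$ as functions of $t-s$. Three standard facts are needed.
\begin{description}
\item[(F1)] If $Y$ lies in the sum of the Wiener chaoses of orders at most two, then $\mathbb P(|Y|\geq\frac12\|Y\|_2)\geq\frac1{144}$. This follows from the hypercontractive bound $\|Y\|_4\leq3\|Y\|_2$ and the Paley--Zygmund inequality.
\item[(F2)] An infinitely divisible law on $\R$ with Gaussian variance $v$ and L\'evy measure $\pi$ gives mass at most $C(v+\int1\wedge x^2\,\pi(dx))^{-1/2}$ to every interval of length one, with $C$ absolute; see \citet[Chapter III]{Pe}.
\item[(F3)] Let $0<\ell(W)<\infty$. Let $(u,y)$ be independent of $L$, with law proportional to $du\,\ell(dy)$ on $(0,\frac12)\times W$. Then the law of $L+y\mathbb I_{[u,\infty)}$ is absolutely continuous with respect to that of $L$. This follows from the Mecke equation, see \citet[Theorem 4.1]{LP}.
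\end{description}
When $\sigma=I$, the approximation $X^\e(t)=\int_0^tg_\e'(t-s)L(s)\,ds$ is a linear functional of the path of $L$. In the plane we write $x\times y=x_1y_2-x_2y_1$.

\begin{theorem}\label{sharpb}
Let $d=m=2$ and $\sigma=I$. Assume that no line through the origin contains both the support of $\ell$ and the range of $c$. Suppose that
\[
c\neq0\ \text{ and }\ b\geq\tfrac14,\qquad\text{or}\qquad\int_{|z|\leq1}|z|^{1/(2b)}\,\ell(dz)=\infty .
\]
Then the areas $\mathcal S_\e=\int_0^1X^\e\times dX^\e$ are not tight along any sequence $\e\to0$. This applies whenever $2b\beta>1$. For Brownian and stable noise it also applies when $2b\beta=1$.
\end{theorem}
\begin{proof}
In both cases $b\geq\frac14$. Put
\[
k_\e(s,u)=\int_0^1\big(g_\e(t-s)g_\e'(t-u)-g_\e'(t-s)g_\e(t-u)\big)\,dt .
\]
For $s<u\leq\frac12$, integration by parts and dominated convergence give
\begin{equation}\label{k}
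k_\e(s,u)\to k(s,u)=g(1-s)g(1-u)-2\int_u^1g'(t-s)g(t-u)\,dt\geq C^{-1}(u-s)^{-2b}.
\end{equation}
If $\ell=0$, then $L(t)=\mu t+cB(t)$ with $\det c\neq0$. The second chaos component of $\mathcal S_\e$ is $\det c\iint k_\e\,dB_1\,dB_2$. Its variance tends to infinity by \eqref{k} and Fatou's lemma, and (F1) gives the claim. This case is essentially that of \cite{CQ}.

Let $\ell\neq0$. Let $E$ be the set of $y\in\R^2$ such that $L\times y$ has no Gaussian part and $\int_{|z|\leq1}|z\times y|^{1/(2b)}\ell(dz)<\infty$. It is a proper linear subspace. If $\ell(E^c)=0$, then $E$ would be a line containing the support of $\ell$ and the range of $c$. Hence there is a set $W\subset E^c$ with $0<\ell(W)<\infty$. Take $(u,y)$ as in (F3). If $\mathcal S_\e(L)$ were tight along a sequence, then so would be $\mathcal S_\e(L+y\mathbb I_{[u,\infty)})$, and hence also the difference
\[
\mathcal S_\e(L+y\mathbb I_{[u,\infty)})-\mathcal S_\e(L)=\int_0^1k_\e(s,u)\,d(L\times y)(s).
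\]
Given $(u,y)$, this variable is infinitely divisible. By \eqref{k},
\[
\int_0^uk(s,u)^2\,ds=\infty,\qquad\int_0^u1\wedge(k(s,u)x)^2\,ds\geq\min\big(u,\,C^{-1}|x|^{1/(2b)}\big).
\]
Since $y\notin E$, Fatou's lemma shows that the quantity $v+\int1\wedge x^2\,d\pi$ in (F2) tends to infinity. So the modulus of the difference tends to infinity in probability, which is a contradiction.
\end{proof}

The second obstruction comes from dependence between the volatility and the noise.

\begin{theorem}\label{sharpg}
Let $L=(B_1,B_2)$ be a standard Brownian motion and $H=\frac12-b\in(\frac14,\frac13]$. There are a bounded, uniformly positive definite $\sigma$ satisfying Assumption B with $p=2$ and $\gamma=1-3H$, and a smooth compactly supported $f$, such that $\int_0^1\langle f(X^\e),dX^\e\rangle$ is not tight along any sequence $\e\to0$.
\end{theorem}
\begin{proof}
Here $\frac16\leq b<\frac14$. The function $\vartheta(r)=r^{3b-1}/(4-\log r)$ is positive, decreasing and square integrable on $(0,1]$. Let $G$ be a predictable version of $\int_0^u\vartheta(u-v)\,dB_2(v)$, and set
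\[
\sigma(u)=\operatorname{diag}\big(\sqrt{2+\tanh G(u)},\,1\big).
\]
We have $\vartheta(r)\leq r^{\gamma-1/2}$ and $|\vartheta'(r)|\leq r^{\gamma-3/2}$. For $\gamma>0$ this gives $\|G(t)-G(s)\|_2\leq C|t-s|^\gamma$. So Assumption B holds.

Put $\mathcal I_\e=\int_0^1(X_1^\e)^2\,dX_2^\e$. With $K_\e$ as in \eqref{K} for $t=1$,
\[
m_\e:=\E(\mathcal I_\e\mid B_2)=\int_0^1\big(2+\tanh G(u)\big)\int_0^1K_\e(u,v)\,dB_2(v)\,du .
\]
Integrating by parts when $v>u$, we find
\[
|K_\e(u,v)|\leq C|u-v|^{-3b}+C(1-u)^{-2b}(1-v)^{-b}.
\]
Hence $\int_0^1|K_\e(u,v)|\,du\leq C(1-v)^{-b}$. The integration by parts formula for the Skorohod integral, see \citet[Section 1.3]{Nu}, gives
\begin{equation}\label{sk}
m_\e=\int_0^1Y_\e(v)\,\delta B_2(v)+\int_0^1\tanh'(G(u))\,\tau_\e(u)\,du,
\end{equation}
where
\[
Y_\e(v)=\int_0^1\big(2+\tanh G(u)\big)K_\e(u,v)\,du,\qquad\tau_\e(u)=\int_0^u\vartheta(r)K_\e(u,u-r)\,dr .
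\]
Both $|Y_\e(v)|$ and the $L^2(0,1)$ norm of the Malliavin derivative $DY_\e(v)$ are at most $C(1-v)^{-b}$. The second moment of the Skorohod integral is at most $\E\|Y_\e\|^2+\E\|DY_\e\|^2$, so it is bounded in $\e$.

For $x,y\geq0$ we have $3x^2(y-x)\leq y^3-x^3$. Therefore, for $\rho\leq u$,
\[
3\int_0^\rho K_\e(u,u-r)\,dr=3\int_0^{1-u}g_\e(r)^2\big(g_\e(r+\rho)-g_\e(r)\big)\,dr\leq\int_0^\rho\big(g_\e(1-u+r)^3-g_\e(r)^3\big)\,dr .
\]
On $(0,u)$ the function $\vartheta$ is a positive mixture of indicators of intervals $(0,\rho)$. Hence
\[
3\tau_\e(u)\leq C(1-u)^{-3b}-\int_0^u\vartheta(r)g_\e(r)^3\,dr .
\]
Now $\int_0^u\vartheta(r)r^{-3b}\,dr=\infty$ for every $u>0$, and $0<\tanh'\leq1$. By Fatou's lemma the last term in \eqref{sk} tends to $-\infty$ almost surely. So $m_\e\to-\infty$ in probability.

Given $B_2$, fact (F1) applies to $\mathcal I_\e$. Thus $\liminf_\e\mathbb P(|\mathcal I_\e|>R)\geq\frac1{144}$ for every $R$. Finally, $X$ is continuous. Choose $f$ equal to $(0,x_1^2)$ on a ball that contains the path of $X$, and hence that of $X^\e$, with probability greater than $1-\frac1{288}$.
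\end{proof}

Our last example shows that Theorem~\ref{rough} has no analogue with jumps, and that skew-symmetry cannot simply be dropped from Proposition~\ref{sde}.

\begin{ex}\label{blow}
Let $d=m=1$ and $\sigma=1$, and suppose that $\ell((-\infty,0))>0$. The solution of $dY^\e=dt+Y^\e\,dX^\e$ with $Y^\e(0)=0$ satisfies
\[
Y^\e(1)=e^{X^\e(1)}\int_0^1e^{-X^\e(t)}\,dt .
\]
Take $(u,y)$ as in (F3) with $W\subset(-\infty,0)$. Almost surely $u$ is a Lebesgue point of $X$. By Jensen's inequality,
\[
\int_u^{u+r}e^{-X(t)-yg(t-u)}\,dt\geq r\exp\Big(|y|g(r)-\frac1r\int_u^{u+r}X(t)\,dt\Big)\to\infty\qquad\text{as }r\downarrow0.
\]
By (F3), $\int_0^1e^{-X(t)}\,dt=\infty$ with positive probability. By Fatou's lemma, $Y^\e(1)\to\infty$ in probability on this event, however small $b>0$ is.
\end{ex}

\section{Conclusion and outlook}\label{SC}
We have constructed line integrals and solutions of differential equations along \V\ processes with singular kernels. The construction treats Brownian and jump noise together, allows the volatility to depend on the noise, and applies on the real line. Its range is determined by the product $2b\beta$, even though the paths may be nowhere bounded.

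Three questions remain. The first is the critical case $2b\beta=1$ when there is no Gaussian part and $\int_{|z|\leq1}|z|^\beta\,\ell(dz)<\infty$. The second is whether the volatility condition in \eqref{cond} is optimal for $p<2$ or $\kappa=\frac12$; we have proved optimality only for $p=2$ and $\kappa=1$. The third is to characterize the vector fields, between those of Proposition~\ref{sde} and Example~\ref{blow}, for which the approximations converge in the presence of jumps.

\begin{thebibliography}{99}
\bibitem[Al\`os et al.(2001)]{AMN} Al\`os, E., Mazet, O. and Nualart, D. (2001). Stochastic calculus with respect to Gaussian processes. \emph{Ann. Probab.} 29, 766--801.
\bibitem[Barndorff-Nielsen et al.(2014)]{BBPV} Barndorff-Nielsen, O.~E., Benth, F.~E., Pedersen, J. and Veraart, A.~E.~D. (2014). On stochastic integration for volatility modulated L\'evy-driven Volterra processes. \emph{Stochastic Process. Appl.} 124, 812--847.
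\bibitem[Barndorff-Nielsen and Schmiegel(2009)]{BNS} Barndorff-Nielsen, O.~E. and Schmiegel, J. (2009). Brownian semistationary processes and volatility/intermittency. In \emph{Advanced Financial Modelling}. De Gruyter.
\bibitem[Bender et al.(2015)]{BKO} Bender, C., Knobloch, R. and Oberacker, P. (2015). A generalised It\^o formula for L\'evy-driven Volterra processes. \emph{Stochastic Process. Appl.} 125. arXiv:1402.6568.
\bibitem[Benth and S\"u\ss(2016)]{BS} Benth, F.~E. and S\"u\ss, A. (2016). Integration theory for infinite dimensional volatility modulated Volterra processes. \emph{Bernoulli} 22, 1383--1430.
\bibitem[Chevyrev and Ferrucci(2026)]{CFe} Chevyrev, I. and Ferrucci, E. (2026). Locality of rough path lifts. arXiv:2606.21049.
\bibitem[Chevyrev and Friz(2019)]{CF} Chevyrev, I. and Friz, P.~K. (2019). Canonical RDEs and general semimartingales as rough paths. \emph{Ann. Probab.} 47, 420--463.
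\bibitem[Coutin and Qian(2002)]{CQ} Coutin, L. and Qian, Z. (2002). Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} 122, 108--140.
\bibitem[Cuchiero et al.(2026)]{CHPP} Cuchiero, C., Hager, P.~P., Pachschw\"oll, J. and Pelizzari, L. (2026). Stochastic Taylor expansions for Volterra equations and their geometry. arXiv:2611.33047.
\bibitem[Di Nunno et al.(2016)]{DMR} Di Nunno, G., Mishura, Y. and Ralchenko, K. (2016). Fractional calculus and path-wise integration for Volterra processes driven by L\'evy and martingale noise. arXiv:1608.08466.
\bibitem[Di Nunno and Vives(2017)]{DV} Di Nunno, G. and Vives, J. (2017). A Malliavin--Skorohod calculus in $L^0$ and $L^1$ for additive and Volterra-type processes. \emph{Stochastics} 89, 142--170.
\bibitem[Friz and Victoir(2010)]{FV} Friz, P.~K. and Victoir, N.~B. (2010). \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press.
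\bibitem[Gross(1985)]{Gr} Gross, L. (1985). A Poincar\'e lemma for connection forms. \emph{J. Funct. Anal.} 63, 1--46.
\bibitem[Last and Penrose(2018)]{LP} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\bibitem[L\^e(2020)]{Le} L\^e, K. (2020). A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25, paper 38.
\bibitem[Lyons(1998)]{Ly} Lyons, T.~J. (1998). Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana} 14, 215--310.
\bibitem[Marcus(1981)]{Ma} Marcus, S.~I. (1981). Modeling and approximation of stochastic differential equations driven by semimartingales. \emph{Stochastics} 4, 223--245.
\bibitem[M\'etivier(1982)]{Me} M\'etivier, M. (1982). \emph{Semimartingales: A Course on Stochastic Processes}. De Gruyter.
\bibitem[Nualart(2006)]{Nu} Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd edn. Springer.
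\bibitem[Petrov(1975)]{Pe} Petrov, V.~V. (1975). \emph{Sums of Independent Random Variables}. Springer.
\bibitem[Rosi\'nski(1989)]{Ro} Rosi\'nski, J. (1989). On path properties of certain infinitely divisible processes. \emph{Stochastic Process. Appl.} 33, 73--87.
\bibitem[Viens and Zhang(2019)]{VZ} Viens, F. and Zhang, J. (2019). A martingale approach for fractional Brownian motions and related path dependent PDEs. \emph{Ann. Appl. Probab.} 29, 3489--3540.
\end{thebibliography}
\end{document}
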